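\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LB}{\mathit{LB}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Khavinson--Shapiro conjecture for rigidly convex domains]{Obstructions to Fischer decompositions and the Khavinson--Shapiro conjecture for rigidly convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^d$, $d\geq 3$, be a bounded domain whose boundary has a minimal polynomial $P=P_k+\dots+P_0$ of degree $k\geq 3$. Assume that all real lines through some point of $\Omega$, not a zero of $P$, meet the complex zero set of $P$ in the same number of non-real points. We show that for almost every isotropic vector $\zeta$ and all large $n$, no entire harmonic function agrees on $\partial\Omega$ with
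\[
|x|^2(x\cdot\zeta)^n ,
\]
where that point is taken as the origin. This proves the Khavinson--Shapiro conjecture, for polynomial and for entire data, for all bounded rigidly convex domains, and in particular for all bounded spectrahedra. We also prove the conjecture whenever there is no plane on which $P_k$ and $P_{k-1}$ interlace. Both results come from a criterion for the non-existence of Fischer decompositions, which counts the zeros of $P$ on the complex discs in the boundary of a Lie ball.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Fischer decomposition} of a function $f$, with respect to a polynomial $P$ and the Laplace operator, is a representation
\begin{equation}\label{eqFischer}
f=Pq+h\quad\text{with}\quad\Delta h=0,
\end{equation}
see \cite{Shap89}. If $P$ vanishes on the boundary of a domain, then $h$ solves the Dirichlet problem with data $f$. When the domain is an ellipsoid, every polynomial has a decomposition (\ref{eqFischer}) into polynomials, and D.~Khavinson and H.~S.~Shapiro \cite{KhSh92} proved that every entire function has one into entire functions. D.~Armitage \cite{Armi04} added growth estimates, and H.~Render and J.~M.~Aldaz \cite{ReAl22}, \cite{AlRe24} treated parabolas and other unbounded quadrics for data of small order.

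In all these Dirichlet problems the boundary has degree two. The \emph{Khavinson--Shapiro conjecture}, from \cite{KhSh92}, says that for bounded domains this is unavoidable. It asserts that each of the following properties characterizes ellipsoids among the bounded domains $\Omega\subset\R^d$:
\begin{itemize}
\item[(KS)] every polynomial agrees on $\partial\Omega$ with a harmonic polynomial;
\item[(KSe)] every entire function agrees on $\partial\Omega$ with an entire harmonic function.
\end{itemize}
Both imply the weaker property
\begin{itemize}
\item[(W)] every polynomial agrees on $\partial\Omega$ with a function harmonic on $\R^d$.
\end{itemize}

In the plane, after earlier work in \cite{Eben92}, \cite{HaSh94}, \cite{ChSi01} and \cite{Lund09}, the conjecture for (KS) was recently proved by F.~Shao and W.~Zhan \cite{ShZh26} for domains bounded by Jordan curves. Their proof rests on the splitting of harmonic polynomials as $A(z)+B(\bar z)$, which is not available for $d\geq3$.

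In higher dimensions the basic result is due to Render \cite{Rend08}. Property (KS) fails if $\partial\Omega$ is defined by a polynomial of degree at least three whose leading term divides no non-zero harmonic polynomial. By a theorem of Brelot and Choquet \cite{BrCh54}, this is so when the leading term has a non-constant non-negative factor. The same paper \cite{Rend08} treats (KSe) under a positivity assumption on the leading term. E.~Lundberg and Render \cite{LuRe11} showed that (KS), together with a bound $\deg q\leq\deg f+C$, forces degree two, and they obtained further classes of domains from this. Boundaries with three or more irreducible components, two of which meet, are treated in \cite{Rend17}, and the link with the operator $q\mapsto\Delta(Pq)$ is described in \cite{Rend16}.

The difficulty in the remaining cases is that the leading term may divide harmonic polynomials of arbitrarily high degree, so that nothing bounds the growth of $h$ in advance. Here we obtain such a bound from the position of the complex zeros of $P$. This settles the conjecture for a large class of domains, defined by a condition of real geometry, in which no sign condition is imposed on any homogeneous term of $P$.

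Let us fix some notation. Throughout, $d\geq3$. For $x,y\in\C^d$ we write $x\cdot y=x_1y_1+\dots+x_dy_d$. We set
\[
\N=\{\zeta=a+ib:\ a,b\in\R^d\text{ orthonormal}\},
\]
so that $\zeta\cdot\zeta=0$ and $\zeta\cdot\bar\zeta=2$ for $\zeta\in\N$. Given an entire function $P$, a radius $R>0$ and $\zeta\in\N$, we denote by $\nu_R(\zeta)$ the number of zeros of
\begin{equation}\label{eqdisc}
w\longmapsto P\Big(\frac R2\,(\bar\zeta+w\zeta)\Big)
\end{equation}
in the open disc $|w|<1$. If this function vanishes identically we put $\nu_R(\zeta)=0$. Zeros are always counted with multiplicity. Our test functions are the polynomials
\[
f_{n,\zeta}(x)=(x\cdot x)\,(x\cdot\zeta)^n .
\]
Everything in the paper follows from the next criterion, which is proved in Section \ref{SecObs}.

\begin{theorem}\label{ThmCrit}
Let $P$ be an entire function, and suppose that for some $R>0$ we have $\nu_R(\eta)\geq1$ for all $\eta\in\N$. Then:
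\begin{itemize}
\item[(a)] The entire harmonic functions of the form $Pq$, with $q$ entire, form a space of finite dimension.
\item[(b)] If $\nu_R(\zeta)\geq2$ for some $\zeta\in\N$, then for all sufficiently large $n$ there are no entire functions $q$ and $h$ with $f_{n,\zeta}=Pq+h$ and $\Delta h=0$.
\end{itemize}
\end{theorem}

From now on, a bounded domain $\Omega$ is assumed to be the interior of its closure. This costs no generality. Indeed, (W) passes from $\Omega$ to the interior of $\overline\Omega$, and if the latter is an ellipsoid, then (W) and the maximum principle show that it equals $\Omega$.

We say that $\Omega$ has \emph{algebraic boundary} if some non-zero real polynomial vanishes on $\partial\Omega$. One of least degree is called the \emph{minimal polynomial} of $\partial\Omega$. A domain with property (KS) has algebraic boundary, as one sees from the datum $|x|^2$. We write $P=P_k+\dots+P_0$, where $P_j$ is homogeneous of degree $j$ and $P_k\neq0$. The first main result is the following.

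\begin{theorem}\label{ThmMain1}
Let $\Omega$ be a bounded domain with algebraic boundary, whose minimal polynomial $P$ has degree $k\geq3$. Suppose that $0\in\Omega$, that $P(0)\neq0$, and that the number of non-real zeros of $s\mapsto P(s\theta)$ is the same for all $\theta\in\Sp$. Let $\zeta=a+ib\in\N$ satisfy $P_k(a)\neq0$. Then for all sufficiently large $n$, no function harmonic on $\R^d$ agrees with $f_{n,\zeta}$ on $\partial\Omega$.
\end{theorem}

\begin{proof}
Let $2l$ be the number of non-real zeros. Choose $R$ so large that Proposition \ref{PropLines} applies, that $|x|<R$ on $\overline\Omega$, and that all $k$ zeros of $s\mapsto P(sa)$ have modulus less than $R$. Every ray from the origin meets $\partial\Omega$, so Proposition \ref{PropLines} gives $\nu_R\geq1$ on $\N$. It also gives
\[
\nu_R(\zeta)+\nu_R(-\zeta)\geq 2l+(k-2l)=k\geq3 .
\]
Since $f_{n,-\zeta}=\pm f_{n,\zeta}$, Theorem \ref{ThmCrit} shows that $f_{n,\zeta}$ has no entire Fischer decomposition for large $n$. On the other hand, a function $h$ harmonic on $\R^d$ extends to an entire function on $\C^d$. If $h=f_{n,\zeta}$ on $\partial\Omega$, then $f_{n,\zeta}-h=Pq$ with $q$ entire, by Lemma \ref{LemDivide}.
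\end{proof}

Recall from \cite{HeVi07} that a real polynomial $S$ is a \emph{real zero polynomial} with respect to a point $c$ if $S(c)\neq0$ and $s\mapsto S(c+s\theta)$ has only real zeros for every $\theta\in\Sp$. Equivalently, its homogenization is hyperbolic in the sense of G{\aa}rding. The component of $\{S\neq0\}$ containing $c$ is then convex \cite{Gard59}, and it is called a \emph{rigidly convex} domain. The main examples are the \emph{spectrahedra}
\[
\{x\in\R^d:\ I+x_1A_1+\dots+x_dA_d\text{ is positive definite}\},
\]
where $A_1,\dots,A_d$ are Hermitian matrices of any size, and $S$ is the determinant.

\begin{theorem}\label{ThmKS}
Let $\Omega\subset\R^d$ be a bounded domain that satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $\Omega$ is rigidly convex, for instance a spectrahedron.
\item[(b)] $\Omega$ has algebraic boundary with minimal polynomial $P$, and there is a point $c\in\Omega$ with $P(c)\neq0$ such that every real line through $c$ meets the real projective closure of $\{P=0\}$ only at simple points, and transversally.
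\item[(c)] $\partial\Omega$ lies in the zero set of a real polynomial of degree three.
\end{itemize}
Then each of {\rm (KS)}, {\rm (KSe)} and {\rm (W)} holds if and only if $\Omega$ is an ellipsoid.
\end{theorem}

\begin{proof}
Ellipsoids have all three properties by \cite{KhSh92}. Conversely, assume (W), and let $P$ be the minimal polynomial of $\partial\Omega$, of degree $k$. Suppose that $k\geq3$. We check the hypothesis of Theorem \ref{ThmMain1} after a translation.

In case (a), Lemma \ref{LemDivide} shows that $P$ divides the real zero polynomial $S$, so $P$ has no non-real zeros on the lines through $c$. In case (b), the real zeros of the polynomial $\lambda\mapsto\lambda^kP(c+\theta/\lambda)$, which has degree $k$, are simple for every $\theta$. Hence their number is constant on $\Sp$, and so is the number of non-real zeros. In case (c), take any $c\in\Omega$ with $P(c)\neq0$. Each line through $c$ contains two real zeros of the cubic $P$, and therefore no non-real zero.

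Thus Theorem \ref{ThmMain1} contradicts (W), and $k\leq2$. Now $|P|$ attains its maximum over $\overline\Omega$ at a point $c\in\Omega$. It follows that $P(x)=P(c)(1-Q(x-c))$ for a non-negative quadratic form $Q$. Every line through $c$ meets $\partial\Omega$, so $Q$ is definite and $\Omega$ is an ellipsoid.
\end{proof}

The leading term of a real zero polynomial may well divide infinitely many harmonic polynomials. A simple example is the elliptope, which is bounded by the surface $1-x_1^2-x_2^2-x_3^2+2x_1x_2x_3=0$. For (KS), case (c) can also be reached by orthogonality arguments in the spirit of \cite{Rend08} and \cite{LuRe11}. We list it because our argument gives (KSe) and (W) as well.

The second main result involves only the two highest terms of $P$. Let $a,b\in\R^d$ be orthonormal. We say that $P_k$ and $P_{k-1}$ \emph{interlace along $(a,b)$} if for every $\lambda\in\R$ the polynomial
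\begin{equation}\label{eqpencil}
\tau\longmapsto P_k(a+\tau b)+\lambda\,\tau\,P_{k-1}(a+\tau b)
\end{equation}
has only real zeros or vanishes identically. In particular, both forms must then split into real linear factors on the plane spanned by $a$ and $b$.

\begin{theorem}\label{ThmMain2}
Let $\Omega$ be a bounded domain with algebraic boundary, whose minimal polynomial $P$ has degree $k\geq3$. Suppose that the origin, which need not lie in $\Omega$, can be chosen so that $P(0)\neq0$ and there is no pair along which $P_k$ and $P_{k-1}$ interlace. Then the conclusion of Theorem \ref{ThmMain1} holds. In particular, $\Omega$ has none of the properties {\rm (KS)}, {\rm (KSe)}, {\rm (W)}.
\end{theorem}

\begin{proof}
Let $\zeta=a+ib\in\N$ satisfy $P_k(a)\neq0$. By Propositions \ref{PropInter} and \ref{PropTwo} there is an $R$ such that $\nu_R\geq1$ on $\N$ and $\nu_R(e^{i\varphi}\zeta)\geq2$ for some real $\varphi$. Replacing $\zeta$ by $e^{i\varphi}\zeta$ only multiplies $f_{n,\zeta}$ by a constant. We conclude from Theorem \ref{ThmCrit} and Lemma \ref{LemDivide} as before.
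\end{proof}

For example, Theorem \ref{ThmMain2} applies when $P_k=x_1^k+\dots+x_d^k$ with $k\geq3$ odd, whatever the lower terms are. Moving the origin to $(t,\dots,t)$ adds $kt\sum x_j^{k-1}$ to $P_{k-1}$, and for large $t$ the sum is positive definite.

The proofs of Theorems \ref{ThmMain1} and \ref{ThmMain2} also show that $q\mapsto\Delta(Pq)$ is not surjective on polynomials. This confirms the conjecture of Chamberland and Siegel \cite{ChSi01} for these $P$. Moreover, the hypotheses of Theorem \ref{ThmCrit} persist under perturbations of $P$ that are small on a large ball in $\C^d$. So the conclusions extend to all nearby minimal polynomials, of any degree.

Part (a) of Theorem \ref{ThmCrit} gives a complement to the Brelot--Choquet theorem. For $d=3$ it restricts the curves that can lie in the nodal sets of spherical harmonics of infinitely many degrees, a question raised by Bourgain and Rudnick \cite{BoRu11}.

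\begin{theorem}\label{ThmDiv}
Let $P$ be a real homogeneous polynomial whose restriction to each two-dimensional subspace of $\R^d$ is non-zero and is not a product of real linear forms. Then the harmonic polynomials divisible by $P$ form a space of finite dimension.
\end{theorem}

\begin{proof}
For every orthonormal pair, the polynomial (\ref{eqpencil}) with $\lambda=0$ has a non-real zero. Apply Proposition \ref{PropInter} and Theorem \ref{ThmCrit}(a).
\end{proof}

We do not prove the Khavinson--Shapiro conjecture in full. Our theorems say nothing about an algebraic boundary for which the hypotheses of Theorems \ref{ThmMain1} and \ref{ThmMain2} fail for every choice of the origin. Nor do we treat (KSe) for general non-algebraic boundaries.

Finally, a word on the method and its sources. Null lines and the complex zeros of $P$ already appear in the planar ``lightning bolts'' of \cite{HaSh94} and \cite{Lund09}, and complexified nodal sets are used in \cite{BoRu11}. The Lie ball, and the recovery of a harmonic function from its values on the null cone, are classical, see \cite{Sici74} and \cite{Mori98}. Our main step is a rescaling argument of the type introduced by Zalcman \cite{Zalc75}. Near a disc (\ref{eqdisc}) it turns the Laplace equation into an evolution equation in which $w$ is the time. One zero of $P$ on the disc then determines the solution, and a second zero overdetermines it.

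\section{Harmonic functions on the Lie ball}

The \emph{Lie norm} and the \emph{Lie ball} in $\C^d$ are given by
\[
L(x)=\max_{\eta\in\N}|x\cdot\eta|\quad\text{and}\quad \LB=\{x\in\C^d:\ L(x)<1\}.
\]
For real $x$ we have $L(x)=|x|$. If $\zeta=a+ib\in\N$, then
\begin{equation}\label{eqcircle}
\tfrac12\big(\bar\zeta+e^{2i\varphi}\zeta\big)=e^{i\varphi}\theta_\varphi,
\quad\text{where }\ \theta_\varphi=a\cos\varphi-b\sin\varphi\in\Sp .
\end{equation}
Using convexity, and taking $\eta=\zeta$ for the lower bound, we obtain
\begin{equation}\label{eqface}
L\big(\tfrac12(\bar\zeta+w\zeta)\big)=1\quad\text{for }|w|\leq1 .
\end{equation}

Let $d\eta$ be the probability measure on $\N$ that is invariant under the transitive action of $SO(d)$. By uniqueness, it is also invariant under $\eta\mapsto e^{i\varphi}\eta$. Let $\mathcal H_m$ be the space of homogeneous harmonic polynomials of degree $m$ with complex coefficients, and let $d_m$ be its dimension. Then $d_m$ is comparable to $(m+1)^{d-2}$, and
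\[
K(u):=\sum_{m=0}^\infty d_mu^m=\frac{1+u}{(1-u)^{d-1}} .
\]
The following formula is known. We include its short proof.

\begin{lemma}\label{LemRepr}
Let $h$ be holomorphic on $\LB$ with $\Delta h=0$. If $L(x)<r<1$, then
\begin{equation}\label{eqrepr}
h(x)=\int_\N h\Big(\frac{r\bar\eta}{2}\Big)\,K\Big(\frac{x\cdot\eta}{r}\Big)\,d\eta .
\end{equation}
Moreover, $\int_\N|\tfrac12\bar\zeta\cdot\eta|^{2m}\,d\eta=1/d_m$ for every $\zeta\in\N$.
\end{lemma}

\begin{proof}
For $\eta\in\N$ the polynomial $(x\cdot\eta)^m$ belongs to $\mathcal H_m$. The operator $g\mapsto g(\bar\eta/2)\,(x\cdot\eta)^m$ on $\mathcal H_m$ has trace $(\bar\eta\cdot\eta/2)^m=1$. Its average over $\eta$ commutes with $SO(d)$, which acts irreducibly on $\mathcal H_m$. By Schur's lemma,
\begin{equation}\label{eqschur}
g(x)=d_m\int_\N g(\bar\eta/2)\,(x\cdot\eta)^m\,d\eta\quad\text{for }g\in\mathcal H_m .
\end{equation}
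If $g$ is homogeneous of a degree other than $m$, the integral vanishes, by invariance under $\eta\mapsto e^{i\varphi}\eta$. Since $\LB$ is balanced, the homogeneous expansion of $h$ converges locally uniformly, and summing over $m$ gives (\ref{eqrepr}). For the last assertion, apply (\ref{eqschur}) to $g(x)=(x\cdot\zeta)^m$ at the point $x=\bar\zeta/2$.
\end{proof}

Let $X$ be the space of holomorphic functions $h$ on $\LB$ with $\Delta h=0$ and
\[
\|h\|:=\sup\big\{(1-r)\,|h(r\bar\eta/2)|:\ 0\leq r<1,\ \eta\in\N\big\}<\infty .
\]
It contains all entire harmonic functions. By (\ref{eqrepr}), for each compact subset of $\LB$ the maximum of $|h|$ on it is at most a constant times $\|h\|$. Hence $\|\cdot\|$ is a norm, and bounded subsets of $X$ are normal families. Both $L$ and $\|\cdot\|$ are invariant under $SO(d)$.

The norm involves only the centres of the discs in (\ref{eqface}). We show next that it controls $h$ along these discs without any loss. Fix $\zeta_0=(1,i,0,\dots,0)\in\N$ and use the coordinates
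\[
z=x_1+ix_2,\qquad w=x_1-ix_2,\qquad t=(x_3,\dots,x_d).
\]
We denote the point with these coordinates by
\[
x(z,w,t)=\tfrac12(z\bar\zeta_0+w\zeta_0)+(0,0,t).
\]
Note that
\begin{equation}\label{eqcoord}
x\cdot\zeta_0=z,\qquad x\cdot x=zw+t\cdot t,\qquad \Delta=4\partial_z\partial_w+\Delta_t .
\end{equation}
For $0<\sigma<1$ put $\varepsilon=(1-\sigma)/4$ and
\[
G_\sigma=\big\{x(z,w,t):\ |z|<1,\ |w|<\sigma,\ |t|^2<\varepsilon^2(1-|z|)\big\}.
\]

\begin{proposition}\label{PropGrowth}
For $x=x(z,w,t)\in G_\sigma$ and $h\in X$ we have
\[
1-L(x)\geq 2\varepsilon\,(1-|z|)\quad\text{and}\quad |h(x)|\leq\frac{C\,\|h\|}{1-|z|},
\]
where $C$ depends only on $\sigma$ and $d$.
\end{proposition}

\begin{proof}
For $\eta\in\N$ put $\alpha=\frac12\bar\zeta_0\cdot\eta$, $\beta=\frac12\zeta_0\cdot\eta$ and $\eta'=(\eta_3,\dots,\eta_d)$. Then
\[
x\cdot\eta=z\alpha+w\beta+t\cdot\eta' .
\]
By (\ref{eqface}) we have $|\alpha|+|\beta|\leq1$. Furthermore,
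\[
|\eta'|^2=2-2|\alpha|^2-2|\beta|^2\leq4(1-|\alpha|).
\]
Both $1-|z|$ and $1-|\alpha|$ are at most $1-|z\alpha|$. Hence
\[
|x\cdot\eta-z\alpha|\leq(\sigma+2\varepsilon)(1-|z\alpha|)=(1-2\varepsilon)(1-|z\alpha|).
\]
It follows that
\[
1-|x\cdot\eta|\geq2\varepsilon(1-|z|)\quad\text{and}\quad|1-x\cdot\eta|\geq2\varepsilon\,|1-z\alpha| .
\]
The first of these inequalities is the first assertion.

Now put $r=1-\varepsilon(1-|z|)$. Then $r\geq3/4$, $L(x)<r$ and
\[
|r-x\cdot\eta|\geq\varepsilon\,|1-z\alpha| .
\]
Apply the Euler operator $E=\sum x_j\partial/\partial x_j$ to (\ref{eqrepr}), with $r$ fixed. Since $|K'(u)|\leq2d\,|1-u|^{-d}$ for $|u|<1$, we get
\[
|Eh(x)|\leq\frac{C_1\,L(x)\,\|h\|}{1-|z|}\int_\N\frac{d\eta}{|1-z\alpha|^{d}} .
\]
The integral is estimated as in \cite[1.4.10]{Rudi80}. Write $(1-u)^{-d/2}=\sum c_mu^m$, so that $c_m$ is comparable to $(m+1)^{d/2-1}$. The powers of $\alpha$ are mutually orthogonal, and Lemma \ref{LemRepr} gives
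\[
\int_\N\frac{d\eta}{|1-z\alpha|^{d}}=\sum_{m=0}^\infty\frac{c_m^2}{d_m}\,|z|^{2m}\leq\frac{C_2}{1-|z|} .
\]
Finally, $\rho x\in G_\sigma$ for $0\leq\rho\leq1$. Therefore
\[
|h(x)-h(0)|\leq\int_0^1|Eh(\rho x)|\,\frac{d\rho}{\rho}
\leq C_1C_2\|h\|\int_0^1\frac{d\rho}{(1-\rho|z|)^2}=\frac{C_1C_2\|h\|}{1-|z|},
\]
and $|h(0)|\leq\|h\|$.
\end{proof}

\section{The obstruction to Fischer decompositions}\label{SecObs}

In this section $P$ is a non-zero entire function and $R=1$. The general case follows by a dilation. We write
\[
P_\zeta(w)=P\big(\tfrac12(\bar\zeta+w\zeta)\big).
\]
For $\sigma$ and $\varepsilon$ as above, consider the convex domain
\[
V_\sigma=\big\{(p,w,t)\in\C\times\C\times\C^{d-2}:\ |w|<\sigma,\ |t|^2<\varepsilon^2\re p\big\}.
\]
Let $Y_\sigma$ be the space of holomorphic functions $U$ on $V_\sigma$ such that
\begin{equation}\label{eqlimit}
4\,\partial_p\partial_wU=\Delta_tU\quad\text{and}\quad\sup_{V_\sigma}\ (\re p)\,|U|<\infty .
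\end{equation}

\begin{lemma}\label{LemUnique}
Let $U\in Y_\sigma$ and $|w_0|<\sigma$. If $U$ vanishes for $w=w_0$, then $U=0$.
\end{lemma}

\begin{proof}
Put $U_j(p,t)=\partial_w^jU(p,w_0,t)$, so that $U_0=0$. If $U_j=0$, then $4\,\partial_pU_{j+1}=\Delta_tU_j=0$. Hence $U_{j+1}(p+s,t)$ does not depend on $s\geq0$. By the bound in (\ref{eqlimit}) and Cauchy's estimate in $w$, it tends to $0$ as $s\to\infty$. Thus $U_{j+1}=0$. By induction, all Taylor coefficients of $U$ at $w=w_0$ vanish.
\end{proof}

Given numbers $\delta_n>0$ with $\delta_n\to0$, and rotations $A_n\to A$ in $SO(d)$, we define
\[
\Phi_n(p,w,t)=A_n\,x\big(1-\delta_np,\ w,\ \sqrt{\delta_n}\,t\big).
\]
Note that
\begin{equation}\label{eqrep}
\frac{1-|1-\delta_np|}{\delta_n}\longrightarrow\re p
\end{equation}
locally uniformly. So $\Phi_n$ maps any given compact subset of $V_\sigma$ into $A_nG_\sigma\subset\LB$ when $n$ is large.

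\begin{lemma}\label{LemRescale}
Put $\zeta=A\zeta_0$ and assume that $P_\zeta$ does not vanish identically. Let $g_n=Pq_n+h_n$, where $g_n$ and $q_n$ are holomorphic on $\LB$ and $(h_n)$ is bounded in $X$. Suppose that $\delta_n\,g_n\circ\Phi_n\to F$ locally uniformly on $V_\sigma$. Then a subsequence of $\delta_n\,h_n\circ\Phi_n$ converges locally uniformly to some $U\in Y_\sigma$, and $(F-U)/P_\zeta(w)$ is holomorphic on $V_\sigma$.
\end{lemma}

\begin{proof}
By Proposition \ref{PropGrowth} and (\ref{eqrep}), the functions $\delta_n\,h_n\circ\Phi_n$ are locally bounded, and any limit $U$ of a subsequence satisfies $|U|\leq C/\re p$. By (\ref{eqcoord}), each of these functions solves the equation in (\ref{eqlimit}). Hence $U\in Y_\sigma$.

Next, $P\circ\Phi_n\to P_\zeta(w)$ locally uniformly. Take a circle $|w|=\sigma'<\sigma$ on which $P_\zeta$ has no zeros. Along the subsequence,
\[
\delta_n\,q_n\circ\Phi_n=\frac{\delta_n\,g_n\circ\Phi_n-\delta_n\,h_n\circ\Phi_n}{P\circ\Phi_n}
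\]
converges uniformly on this circle, locally uniformly in $(p,t)$. By the maximum principle it converges inside the circle too. Since $\sigma'$ can be taken arbitrarily close to $\sigma$, the limit is a holomorphic function $Q$ on $V_\sigma$, and $F-U=P_\zeta Q$.
\end{proof}

The next result is the a priori estimate behind Theorem \ref{ThmCrit}, stated in terms of sequences.

\begin{proposition}\label{PropCompact}
Suppose that $\nu_1\geq1$ on $\N$. Let $g_n=Pq_n+h_n$, where $g_n$ and $q_n$ are holomorphic on $\LB$ and $(h_n)$ is bounded in $X$. If $h_n\to0$ locally uniformly on $\LB$ and
\begin{equation}\label{eqsmall}
\sup_{x\in\LB}\ (1-L(x))\,|g_n(x)|\longrightarrow0,
\end{equation}
then $\|h_n\|\to0$.
\end{proposition}

\begin{proof}
Suppose not. After passing to a subsequence, there are $c>0$, numbers $0<\delta_n\leq1$ and rotations $A_n\to A$ such that
\begin{equation}\label{eqpeak}
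\delta_n\,\big|h_n\big((1-\delta_n)A_n\bar\zeta_0/2\big)\big|\geq c .
\end{equation}
Since $h_n\to0$ locally uniformly, we have $\delta_n\to0$. Put $\zeta=A\zeta_0$. As $\nu_1(\zeta)\geq1$, the function $P_\zeta$ does not vanish identically and has a zero $w_0$ with $|w_0|<1$. Fix $\sigma$ with $|w_0|<\sigma<1$.

By (\ref{eqsmall}), (\ref{eqrep}) and the first inequality of Proposition \ref{PropGrowth}, we have $\delta_n\,g_n\circ\Phi_n\to0$ locally uniformly on $V_\sigma$. The limit $U\in Y_\sigma$ given by Lemma \ref{LemRescale} is therefore divisible by $P_\zeta(w)$, and so it vanishes for $w=w_0$. By Lemma \ref{LemUnique}, $U=0$. But (\ref{eqpeak}) says that $|U(1,0,0)|\geq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCrit}]
Let $\K$ be the space of all $h\in X$ of the form $Pq$ with $q$ holomorphic on $\LB$. We use the standard fact that a locally uniform limit of multiples of $P$ is a multiple of $P$. In particular, $\K$ is closed in $X$.

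(a) A sequence $(h_n)$ in the unit ball of $\K$ has a subsequence converging locally uniformly to some $h\in\K$ with $\|h\|\leq1$. Apply Proposition \ref{PropCompact} to $h_n-h$, with $g_n=0$. It shows that the subsequence converges in norm. So the unit ball of $\K$ is compact, and $\dim\K<\infty$.

(b) After a rotation we may assume that $\zeta=\zeta_0$. Put $g_n=nf_{n,\zeta}$. We have $|x\cdot\zeta|\leq L(x)$, the polynomial $x\cdot x$ is bounded on $\LB$, and $n(1-u)u^n\leq1$ for $0\leq u\leq1$. Hence
\begin{equation}\label{eqgn}
\sup_n\ \sup_{x\in\LB}\ (1-L(x))\,|g_n(x)|<\infty .
\end{equation}
Suppose that $g_n=Pq_n+h_n$ for infinitely many $n$, with $q_n$ holomorphic on $\LB$ and $h_n\in X$. We consider only these $n$. Subtracting an element of $\K$ from $h_n$, we can arrange that
\begin{equation}\label{eqdist}
\|h_n\|\leq2\dist(h_n,\K).
\end{equation}

We claim that $(h_n)$ is bounded in $X$. Otherwise, along a subsequence, $\|h_n\|\to\infty$ and $v_n=h_n/\|h_n\|$ converges locally uniformly to some $v\in X$. By (\ref{eqgn}), the functions $g_n/\|h_n\|$ satisfy (\ref{eqsmall}). They differ from $v_n$ by multiples of $P$, so $v\in\K$. They then also differ from $v_n-v$ by multiples of $P$, and Proposition \ref{PropCompact} gives $\|v_n-v\|\to0$. This contradicts (\ref{eqdist}), by which $\dist(v_n,\K)\geq1/2$. The claim follows.

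Let $w_1$ and $w_2$ be two zeros of $P_\zeta$ in the unit disc, where $w_1=w_2$ is allowed if the zero is multiple. Fix $\sigma<1$ larger than $|w_1|$ and $|w_2|$, and take $\delta_n=1/n$ and $A_n=I$. By (\ref{eqcoord}),
\[
\delta_n\,g_n\circ\Phi_n=\Big(\Big(1-\frac pn\Big)w+\frac{t\cdot t}{n}\Big)\Big(1-\frac pn\Big)^n\longrightarrow we^{-p}.
\]
Lemma \ref{LemRescale} provides a function $U\in Y_\sigma$ such that
\begin{equation}\label{eqtwo}
we^{-p}-U\ \text{ is divisible by }\ (w-w_1)(w-w_2).
\end{equation}
Now $e^{-p}\in Y_\sigma$, and $U-w_1e^{-p}$ vanishes for $w=w_1$. By Lemma \ref{LemUnique}, $U=w_1e^{-p}$. Then $we^{-p}-U=(w-w_1)e^{-p}$, which contradicts (\ref{eqtwo}).
\end{proof}

\section{Counting the zeros on the discs}

In this section $P=P_k+\dots+P_0$ is a real polynomial of degree $k\geq1$. The first result relates $\nu_R$ to the real zeros of $P$.

\begin{proposition}\label{PropLines}
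Suppose that $P(0)\neq0$ and that $s\mapsto P(s\theta)$ has exactly $2l$ non-real zeros for every $\theta\in\Sp$. Then for all sufficiently large $R$ and all $\zeta=a+ib\in\N$,
\[
\nu_R(\zeta)\geq l+p,
\]
where $p$ is the number of zeros of $s\mapsto P(sa)$ in the interval $(0,R)$.
\end{proposition}

\begin{proof}
We may assume that $P(0)=1$. Write
\[
P(s\theta)=\prod_{j=1}^k\big(1-\lambda_j(\theta)s\big).
\]
The $\lambda_j(\theta)$ are the zeros of the monic polynomial $\sum_jP_j(\theta)\lambda^{k-j}$. As an unordered family they depend continuously on $\theta$, and they change sign when $\theta$ is replaced by $-\theta$. Exactly $m=k-2l$ of them are real.

There is a $\gamma>0$ such that all the non-real ones satisfy $|\im\lambda_j(\theta)|\geq\gamma$. Otherwise, by compactness, there would be a $\theta$ with more than $m$ real ones. Consequently the real numbers $\lambda_1(\theta)\geq\dots\geq\lambda_m(\theta)$ are continuous in $\theta$, and so is the unordered family of the non-real ones.

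Let $R>1/\gamma$, and denote the polynomial (\ref{eqdisc}) by $F_R$. By (\ref{eqcircle}),
\begin{equation}\label{eqprod}
F_R(e^{2i\varphi})=(-1)^ke^{ik\varphi}\prod_{j=1}^k\big(R\lambda_j(\theta_\varphi)-e^{-i\varphi}\big).
\end{equation}
For $j\leq m$ the $j$-th factor has imaginary part $\sin\varphi$, and for $j>m$ we have $|R\lambda_j|>1$. So $F_R$ has no zeros on the unit circle, except possibly at $w=1$, where its value is $P(Ra)$. Observe that $p$ is the number of $j\leq m$ with $R\lambda_j(a)>1$.

Assume first that $P(Ra)\neq0$. We compute the increment of the argument of (\ref{eqprod}) as $\varphi$ goes from $0$ to $\pi$, noting that $\theta_0=a$ and $\theta_\pi=-a$. The factor $e^{ik\varphi}$ contributes $k\pi$.

The factors with $j>m$ have the product
\[
R^{2l}\prod_{j>m}\lambda_j(\theta_\varphi)\ \cdot\ \prod_{j>m}\Big(1-\frac{e^{-i\varphi}}{R\lambda_j(\theta_\varphi)}\Big).
\]
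Here the first product is positive. The sum of the principal logarithms of the terms is a continuous logarithm of the second product, and it takes the same value at $\varphi=0$ and at $\varphi=\pi$. These factors therefore contribute $0$.

The factors with $j\leq m$ stay in the closed upper half-plane, so their arguments can be taken in $[0,\pi]$. At $\varphi=0$ they are the numbers $R\lambda_j(a)-1$, of which $m-p$ are negative. At $\varphi=\pi$ they are, in some order, the numbers $1-R\lambda_j(a)$, of which $p$ are negative. They contribute $p\pi-(m-p)\pi$.

The total increment is $(k-m+2p)\pi=2\pi(l+p)$. By the argument principle, $\nu_R(\zeta)=l+p$.

Now assume that $P(Ra)=0$, and let $\mu$ be the number of $j$ with $R\lambda_j(a)=1$. By the first case, $\nu_{R'}(\zeta)=l+p+\mu$ for all $R'$ slightly larger than $R$. By Hurwitz's theorem, $F_R$ has at least $l+p+\mu$ zeros in the closed unit disc. On the other hand, (\ref{eqprod}) gives $|F_R(e^{2i\varphi})|\geq c\,(\sin\varphi)^\mu$ for small $\varphi>0$, with $c>0$. So the zero at $w=1$ has order at most $\mu$, and at least $l+p$ zeros lie in the open disc.
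\end{proof}

\begin{proposition}\label{PropInter}
If there is no orthonormal pair along which $P_k$ and $P_{k-1}$ interlace, then $\nu_R\geq1$ on $\N$ for all sufficiently large $R$.
\end{proposition}

\begin{proof}
The map $\tau\mapsto w=(1-i\tau)/(1+i\tau)$ takes the half-plane $\im\tau<0$ onto the unit disc. For $\zeta=a+ib$ we have
\[
\tfrac12(\bar\zeta+w\zeta)=\frac{a+\tau b}{1+i\tau}.
\]
So if $\nu_R(\zeta)=0$, then the polynomial
\[
F(\tau)=\sum_{j=0}^k\Big(\frac{1+i\tau}{R}\Big)^{k-j}P_j(a+\tau b)
\]
either vanishes identically or has no zeros with $\im\tau<0$. Write $F=F_1+iF_2$, where $F_1$ and $F_2$ are real polynomials.

We recall the Hermite--Biehler argument, which shows that for every real $\mu$ the polynomial $F_1+\mu F_2$ has only real zeros or vanishes identically. This is clear if $F=0$ or if all zeros of $F$ are real. Otherwise, the factorization of $F$ gives $|F(\tau)|>|F(\bar\tau)|$ for $\im\tau<0$, that is,
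\[
|F_1(\tau)+iF_2(\tau)|>|F_1(\tau)-iF_2(\tau)| .
\]
At a zero of $F_1+\mu F_2$ the two sides are equal. So this real polynomial has no zeros in the lower half-plane, and hence no non-real zeros.

As $R\to\infty$ we have, coefficientwise and uniformly in $\zeta$,
\[
F_1(\tau)=P_k(a+\tau b)+O(1/R),\qquad RF_2(\tau)=\tau P_{k-1}(a+\tau b)+O(1/R).
\]
Suppose that $\nu_{R_n}(\zeta_n)=0$ with $R_n\to\infty$. We may assume that $\zeta_n\to a+ib\in\N$. For fixed $\lambda\in\R$ take $\mu=\lambda R_n$. Then $F_1+\mu F_2$ converges to the polynomial (\ref{eqpencil}). By Hurwitz's theorem, the limit has only real zeros or vanishes identically. Thus $P_k$ and $P_{k-1}$ interlace along $(a,b)$, contrary to the hypothesis.
\end{proof}

To find a disc with two zeros we use the Ronkin function of a plane section, see \cite{PaRu04}.

\begin{proposition}\label{PropTwo}
Suppose that $k\geq3$ and $P(0)\neq0$, and let $\zeta=a+ib\in\N$ satisfy $P_k(a)\neq0$. Then for all sufficiently large $R$ there is a real $\varphi$ with $\nu_R(e^{-i\varphi}\zeta)\geq2$.
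\end{proposition}

\begin{proof}
The polynomial $\Psi(z,w)=P\big(\frac12(z\bar\zeta+w\zeta)\big)$ has degree $k$ and satisfies $\overline{\Psi(z,w)}=\Psi(\bar w,\bar z)$. If $\Psi(Re^{i\varphi},\cdot)$ does not vanish identically, then its number of zeros in $|w|<R$ is $\nu_R(e^{-i\varphi}\zeta)$. Since $\log|\Psi|$ is plurisubharmonic, the function
\[
N(u,v)=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log\big|\Psi(e^{u+i\varphi},e^{v+i\chi})\big|\,d\chi\,d\varphi
\]
is convex on $\R^2$. Moreover, $N(u,v)=N(v,u)$.

Jensen's formula on the complex lines through the origin gives $N(u,u)\geq ku-C$ for some constant $C$. So the right derivative of the convex function $u\mapsto N(u,u)$ exceeds $2$ for large $u$. The one-sided directional derivatives of a convex function are subadditive in the direction. By symmetry, it follows that the right derivative of $N$ with respect to $v$ at $(u,u)$ exceeds $1$.

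By Jensen's formula again, this last derivative is the mean over $\varphi$ of the number of zeros of $\Psi(Re^{i\varphi},\cdot)$ in the closed disc $|w|\leq R$, where $R=e^u$. Hence, for large $R$, there are infinitely many $\varphi\in[0,2\pi)$ for which this number is at least $2$.

It remains to show that for large $R$ the polynomial $\Psi$ has only finitely many zeros on the torus $|z|=|w|=R$. If there are infinitely many, then some irreducible component of the curve $\{\Psi=0,\ zw\neq0\}$ has infinitely many points in common with its image under
\[
(z,w)\longmapsto(R^2/\bar z,\ R^2/\bar w).
\]
That component is therefore invariant under this map. If one component were invariant for two radii $R_1<R_2$, it would be invariant under the dilation by $(R_1/R_2)^2$. The origin would then lie in its closure, whereas $\Psi(0,0)=P(0)\neq0$. So only finitely many radii are exceptional.
\end{proof}

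\section{From the Dirichlet problem to Fischer decompositions}

The last ingredient is a divisibility statement of a familiar kind, compare \cite{Rend08} and \cite{Rend16}. We prove the version used above.

\begin{lemma}\label{LemDivide}
Let $\Omega$ be a bounded domain that is the interior of its closure and has algebraic boundary, with minimal polynomial $P$. Then every entire function $F$ vanishing on $\partial\Omega$ has the form $Pq$ with $q$ entire.
\end{lemma}

\begin{proof}
By minimality, $P$ has no repeated factors. Hence the set $\Sigma$ of real zeros of $P$ at which $\nabla P=0$ is an algebraic set of dimension at most $d-2$, and its removal does not disconnect any ball. Every ball centred on $\partial\Omega$ meets both $\Omega$ and the complement of $\overline\Omega$, and so it meets $\partial\Omega\setminus\Sigma$. Thus $\partial\Omega\setminus\Sigma$ is dense in $\partial\Omega$.

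Let $x_0\in\partial\Omega\setminus\Sigma$. The real zero set of $P$ is a smooth hypersurface near $x_0$, and it divides a small neighbourhood of $x_0$ into two connected parts that do not meet $\partial\Omega$. One part lies in $\Omega$ and the other lies outside $\overline\Omega$. So this piece of hypersurface is contained in $\partial\Omega$.

Exactly one irreducible complex factor $S$ of $P$ vanishes at $x_0$. Its conjugate is also such a factor, so we may take $S$ to be real. Since $F$ vanishes on the real zeros of $S$ near $x_0$, it vanishes on the complex zeros of $S$ near $x_0$. The regular part of an irreducible complex algebraic hypersurface is connected and dense. Hence $F$ vanishes on the whole complex zero set of $S$.

The product of the factors $S$ obtained in this way vanishes on $\partial\Omega\setminus\Sigma$, and hence on $\partial\Omega$. By minimality, it is a constant multiple of $P$. So $F$ vanishes on the complex zero set of $P$. As $P$ has no repeated factors, $F/P$ is entire.
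\end{proof}

\end{document}
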